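\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cor}{cor}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\begin{document}

\title[Milnor $K$-theory modulo $p^m$]{Galois module structure of Milnor $K$-theory modulo $p^m$ for cyclic extensions of degree $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be cyclic of degree $p^n$. Min\'a\v{c}, Schultz and Swallow determined the Galois module $K^\times/K^{\times p^m}$ and found only finitely many possible indecomposable summands. We give a presentation of the module $K^M_r(K)/p^m$ for every $r$, with no hypothesis on roots of unity. For $r\ge2$ we determine exactly which finite indecomposable summands occur in three settings: extensions of odd prime degree, extensions that embed in a cyclic extension of degree $p^{n+m}$, and fields of cohomological dimension at most $r$. We deduce that the list of possible summands is finite if and only if $r=1$, or $m=1$, or $(p^n,p^m)=(2,4)$.
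\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{Background and motivation}

It is not known which profinite groups are absolute Galois groups. One way to find necessary conditions is to take a finite Galois extension $K/F$ and ask how its group can act on the cohomology of $K$.

Suppose that $G=\Gal(K/F)=\langle\sigma\rangle$ is cyclic of order $p^n$. Following work of Faddeev and Borevi\v{c} on local fields, Min\'a\v{c}, Schultz and Swallow determined $K^\times/K^{\times p}$ in \cite{MSS1}, and then $K^\times/K^{\times p^m}$ in \cite{MSS2}. The latter is the direct sum of a permutation module and at most one exceptional summand, which is a permutation module modulo a single relation. For fixed $p,n,m$ there are finitely many possibilities for this summand. Its invariants are interpreted arithmetically in \cite{MSS3}.

Less is known about the higher Milnor $K$-groups. In characteristic $p$ their reductions modulo $p^m$ are permutation modules \cite{MSSp}. In other characteristics, the results we know of take $m=1$ and assume that $F$ contains a primitive $p$th root of unity. For $n=1$, Lemire, Min\'a\v{c} and Swallow \cite{LMS} showed that the indecomposable summands have dimension $1$, $2$ or $p$. For odd $p$ and any $n$, it is shown in \cite{LMSS} that the non-free summands have dimension at most $2p^{n-1}$, and that one gets a permutation module if $K/F$ embeds in a cyclic extension of degree $p^{n+1}$.

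\subsection{The main object of our study}

Let $n,m,r\ge1$, let $R_m=\Z/p^m\Z$, and assume throughout that $\operatorname{char}F\ne p$. We study the $R_mG$-module
\[
J^r_m=J^r_m(K)=K^M_r(K)/p^m .
\]
By the norm residue theorem \cite{V} this is $H^r(K,\mu^{\otimes r})$, where $\mu=\mu_{p^m}$.

When $r=1$, only the roots of unity inside $K$ matter. When $r\ge2$, norms of symbols from $K(\mu)$ also contribute, and we must work with the groups
\[
\Pi=\Gal(K(\mu)/F)\le G\times R_m^\times,\qquad \Gamma=\Gal(K(\mu)/K)=\Pi\cap R_m^\times .
\]
We call $\Pi$ the \emph{type} of $K/F$. Every subgroup of $G\times R_m^\times$ that projects onto $G$ is a type. The Sylow $p$-subgroup of $\Pi$ need not be cyclic, and this is the source of new summands.

A \emph{lattice} is a $\Pi$-module that is free of finite rank over $\Z$. As in \cite{CTS}, a lattice $S$ is \emph{flasque} if the coinvariants $S_U$ are torsion-free for all $U\le\Pi$. A torsion-free $\Pi$-module $Q$, of any rank, is \emph{coflasque} if $H^1(U,Q)=0$ for all $U\le\Pi$. We attach to these the $R_mG$-modules
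\[
B(Q)=(Q\otimes\mu)^\Gamma,\qquad C(S)=(S\otimes\mu)_\Gamma .
\]

\subsection{Main Results}

Let $K_i$ be the intermediate field of degree $p^i$ over $F$, and put $G_i=\Gal(K_i/F)$ and $H_i=\Gal(K/K_i)$. A \emph{permutation $R_mG$-module} is a direct sum of modules $R_mG_i$. For $0\le i<n$ put
\[
e^r_i=\dim_{\F_p}N_{K_i/F}J^r_1(K_i)\big/N_{K_{i+1}/F}J^r_1(K_{i+1}).
\]

\begin{theorem}\label{th:1}
There is an exact sequence of $R_mG$-modules
\[
0\to B(Q)\to E\to\bigoplus_{i=0}^nY_i\to J^r_m\to0,
\]
where $Q$ is a coflasque $\Pi$-module, $E$ is free, and each $Y_i$ is a free $R_mG_i$-module, of rank $e^r_i$ when $i<n$. For $r=1$ one may take $Q=\Z_p$.
\end{theorem}

For $r=1$ this recovers the one-relation shape found in \cite{MSS2}, with no division into cases. (That paper also puts the relation in normal form.) For $r\ge2$ the natural question is whether Theorem \ref{th:1} is the only constraint.

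\begin{definition*}
A finite $R_mG$-module $M$ is \emph{admissible} for $\Pi$ if there is an exact sequence of finite modules $0\to B(Q)\to E\to Y\to M\to0$ in which $Q$ is a coflasque lattice, $E$ is free, and $Y$ is a permutation module.
\end{definition*}

Every finite summand of $J^r_m$ is a summand of an admissible module, and this condition can be decided by a finite computation (Proposition \ref{pr:test}). The next two theorems prove converses.

\begin{theorem}\label{th:2}
Let $p$ be odd, $n=1$ and $r\ge2$, and fix a type $\Pi$. A finite indecomposable $R_mG$-module is a summand of $J^r_m$ for some extension of type $\Pi$ if and only if it is a summand of a module admissible for $\Pi$.
\end{theorem}

Call $K/F$ \emph{embeddable} if it lies in a cyclic extension of $F$ of degree $p^{n+m}$.

\begin{theorem}\label{th:3}
Let $p$ and $n$ be arbitrary, let $r\ge2$, and fix a type $\Pi$. Let $M$ be a finite indecomposable $R_mG$-module.
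\begin{enumerate}
\item $M$ is a summand of $J^r_m$ for some extension of type $\Pi$ with $\operatorname{cd}_pF\le r$ if and only if it is a summand of $C(S)$ for some flasque lattice $S$.
\item $M$ is a summand of $J^r_m$ for some embeddable extension of type $\Pi$ if and only if it is such a summand or is one of the modules $R_mG_i$.
\end{enumerate}
\end{theorem}

Finally, we determine the exact range of the finiteness discovered in \cite{MSS2}.

\begin{theorem}\label{th:4}
Fix $p,n,m,r$. As $K/F$ varies, the finite indecomposable summands of $J^r_m$ fall into finitely many isomorphism classes if and only if
\[
r=1,\quad\text{or}\quad m=1,\quad\text{or}\quad(p^n,p^m)=(2,4).
\]
If $p$ is odd and $r\ge2$, these summands include every finite indecomposable $R_mG$-module that is free over $R_m$ and on which $\sigma\equiv1\pmod p$.
\end{theorem}

For instance, when $p$ is odd, $n=2$ and $m=3$, classifying the summands includes classifying square matrices over $\Z/p^2\Z$ up to similarity. Theorem \ref{th:1} nevertheless imposes constraints that are invisible modulo $p$, as the example at the end of the paper shows.

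We do not prove the converse to Theorem \ref{th:1} in full. Outside the settings of Theorem \ref{th:3}, we leave open which summands of admissible modules occur when $n\ge2$ or $p=2$.

\subsection{Outline and notational conventions}

Section \ref{se:mod} contains the module theory, and Section \ref{se:1} proves Theorem \ref{th:1}. We then prove Theorem \ref{th:3}, the easier of the two converses, followed by Theorems \ref{th:2} and \ref{th:4}. Modules are written additively. The absolute Galois group of $F$ is $\Gc_F$, and $(j)$ denotes a Tate twist.

\section{Module-theoretic preliminaries}\label{se:mod}

The ring $R_mG$ is local, artinian and self-injective. Its free, projective and injective modules therefore coincide, and they are cohomologically trivial. We use its stable category, which is triangulated with shift $\Omega^{-1}$. A finite indecomposable module has a local endomorphism ring. So if it is a summand of a direct sum, it is a summand of one term; and if it is not free and is a stable retract of $M$, it is a summand of $M$. Finite modules are pure-injective.

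The first lemma uses the coflasque resolutions of \cite{CTS}, and it holds for any finite group $\Pi$.

\begin{lemma}\label{le:res}
Let $A$ be a finite $R_m\Pi$-module. Choose a permutation lattice $P$ and a map $P\to A$, $x\mapsto\bar x$, such that $P^U\to A^U$ is onto for all $U\le\Pi$. Then its kernel $Q_A$ is coflasque. Every map $A\to Q/p^m$ with $Q$ coflasque factors through the injection
\[
j\colon A\to Q_A/p^m,\qquad\bar x\mapsto p^mx .
\]
\end{lemma}

\begin{proof}
The first claim follows from $H^1(U,P)=0$. Since $Q^U\to(Q/p^m)^U$ is onto for all $U$, the composite $P\to A\to Q/p^m$ lifts to $g\colon P\to Q$. Then $g(Q_A)\subset p^mQ$, and $p^{-m}g\colon Q_A\to Q$ gives the factorization.
\end{proof}

The relation between Hilbert 90 and permutation modules for cyclic groups goes back to Endo and Miyata; see also \cite{TW}. We need it in arbitrary rank.

\begin{lemma}\label{le:perm}
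If $Q$ is a coflasque $G$-module, then $Q/p^m$ is a permutation module.
\end{lemma}

\begin{proof}
The $\F_pG$-module $Q/p$ is a direct sum of cyclic modules. By Lemma \ref{le:res}, each is a summand of $Q'/p$ for some coflasque lattice $Q'$. A coflasque lattice over a cyclic group is a summand of a permutation lattice \cite{EM}, \cite[\S1]{CTS}. Hence each cyclic module is some $\F_pG_i$. Lift its generator to $Q^{H_i}$. This gives a map of torsion-free modules $\bigoplus\Z G_i\to Q$ that is bijective modulo $p$, and hence modulo $p^m$.
\end{proof}

\begin{lemma}\label{le:BC}
Let $Q$ range over coflasque lattices and $S$ over flasque lattices.
\begin{enumerate}
\item Up to free summands, the modules $\Omega^{-2}B(Q)$ are exactly the modules $C(S)$.
\item Inducing to $G\times R_m^\times$ preserves both classes of lattices, and does not change $B(Q)$ or $C(S)$.
\item If $\Pi=G\times\Gamma$, the Pontryagin dual of each $B(Q)$ is some $C(S)$.
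\end{enumerate}
\end{lemma}

\begin{proof}
Any lattice can be placed at either end of an exact sequence of lattices $0\to Q\to P_1\to P_0\to S\to0$ with $P_0,P_1$ free over $\Z\Pi$. Then $H^1(U,Q)=\hat H^{-1}(U,S)$ is the torsion of $S_U$. The norm of $\Gamma$ identifies the free modules $C(P_i)$ and $B(P_i)$, so
\[
0\to B(Q)\to C(P_1)\to C(P_0)\to C(S)\to0
\]
is exact. This proves (1). Part (2) follows from Shapiro's lemma and the equality $\Pi R_m^\times=G\times R_m^\times$. For (3), take the dual lattice of $Q$ and compose its $\Gamma$-action with inversion.
\end{proof}

By a \emph{presentation} we mean an exact sequence of $R_mG$-modules
\begin{equation}\label{eq:pres}
0\to B\to E\to Y\to J\to0
\end{equation}
with $E$ free and $Y$ a permutation module. Stably, $J$ is the cone of $E/B=\Omega^{-1}B\to Y$.

\begin{proposition}\label{pr:test}
For each finite $R_mG$-module $M$ one can construct an admissible module $M^+$ and a map $M\to M^+$ with the following property. For every presentation \eqref{eq:pres} with $B=B(Q)$ and $Q$ coflasque, every map $M\to J$ factors through $M^+$. The same holds if all the permutation modules involved are required to be free.
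\end{proposition}

In particular, if $M$ is a summand of such a $J$, then $M\to M^+$ splits. This is the finite test mentioned in the introduction.

\begin{proof}
Choose an exact sequence $0\to A\to E_1\to E_0\to M\to0$ with $E_0,E_1$ finite and free. Lemma \ref{le:res}, applied to $A\otimes\mu^{-1}$, gives a coflasque lattice $Q'$ and an injection $A\to B'=B(Q')$ through which every map $A\to B(Q)$ factors. Embed the pushout of $E_1\leftarrow A\to B'$ in a finite free module $E'$. Let $W$ be the pushout of $E_0\leftarrow E_1/A\to E'/B'$. It contains $E'/B'$, with quotient $M$.

Let $W\to Y'$ be the direct sum of all maps $W\to R_mG_i$, for $0\le i\le n$; in the free case use only $i=n$. This map is injective. Hence the cokernel $M^+$ of $E'\to Y'$ is admissible, and $M$ maps to it.

A map $M\to J$ lifts to maps $E_0\to Y$, $E_1\to E$ and $A\to B(Q)$. These extend in turn to $B'\to B(Q)$, to $E'\to E$ (as $E$ is injective), to $W\to Y$, and to $Y'\to Y$. The last of these induces $M^+\to J$.
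\end{proof}

\begin{lemma}\label{le:zero}
Let $f\colon A\to Y$ be a map of $R_mG$-modules, with $Y$ a permutation module. If $f$ induces zero on $H^1(H,-)$ for every $H\le G$, then $f$ factors through a free module.
\end{lemma}

\begin{proof}
We may assume that $Y$ is induced from a free $R_m$-module $V$ with trivial $H$-action. Then $f$ corresponds to a map $f_0\colon A_H\to V$. By periodicity, $f_0$ kills $\hat H^{-1}(H,A)$, the kernel of $N_H\colon A_H\to A$. Since $V$ is injective over $R_m$, we have $f_0=hN_H$ for an $R_m$-linear map $h\colon A\to V\subset Y$. Thus $f=\sum_{g\in G}ghg^{-1}$, which factors through $R_mG\otimes Y$.
\end{proof}

When $n=1$, we attach to \eqref{eq:pres} the subspace
\[
\Kc=\ker\bigl(H^2(G,B)\simeq H^1(G,E/B)\to H^1(G,Y)\bigr).
\]
For given $B$, every subspace of $H^2(G,B)$ arises in this way, because every map $\hat H^{-1}(G,E/B)\to R_m$ extends to $(E/B)_G$.

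\begin{lemma}\label{le:retract}
Let $n=1$, and consider two presentations, indexed by $1$ and $2$. Suppose that $i\colon B_1\to B_2$ and $\rho\colon B_2\to B_1$ satisfy $\rho i=1$, $i\Kc_1\subset\Kc_2$ and $\rho\Kc_2\subset\Kc_1$. Then every finite indecomposable summand of $J_1$ other than $R_m$ and $R_mG$ is a summand of $J_2$.
\end{lemma}

\begin{proof}
Work in the stable category. We may take each $Y_l$ to be a free $R_m$-module with trivial action, so that $H^1(G,Y_l)=Y_l[p]$. Every subspace of $Y_l[p]$ is the socle of a summand. By Lemma \ref{le:zero}, after splitting off copies of $R_m$ from $J_l$ we may assume $Y_l[p]=H^2(G,B_l)/\Kc_l$.

The maps induced by $i$ and $\rho$ on these socles extend to $Y_1\to Y_2\to Y_1$, and the composite is an automorphism. By Lemma \ref{le:zero}, these maps commute stably with the maps $\Omega^{-1}B_l\to Y_l$. Passing to cones gives $J_1\to J_2\to J_1$, whose composite is a stable isomorphism.
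\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{se:1}

Let $I^j$ be the module of continuous maps $\Gc_F^{j+1}\to\Q_p/\Z_p$. These form the standard injective resolution of $\Q_p/\Z_p$ by discrete $p$-primary $\Gc_F$-modules. Let $Z^j\subset I^j$ be the cocycles. For each finite separable extension $F'/F$ and each $j\ge1$, there is an exact sequence
\[
I^{j-1}(j)^{\Gc_{F'}}\to Z^j(j)^{\Gc_{F'}}\to H^j(F',\Q_p/\Z_p(j))\to0 .
\]
The first group is divisible. The third is $K^M_j(F')\otimes\Q_p/\Z_p$ by the norm residue theorem. Hence
\begin{equation}\label{eq:div}
Z^j(j)^{\Gc_{F'}}\text{ is divisible.}
\end{equation}
This is also true for $j=0$.

Suppose that a finite group acts on a $p$-primary group $D$, and that $D^U$ is divisible for every subgroup $U$. The Tate module $T_pD$ is torsion-free, and $T_pD/p^m=D[p^m]$. It is also coflasque. Indeed, the sequence $0\to T_pD\to T_pD\otimes\Q\to D\to0$ shows that $H^1(U,T_pD)$, which has finite exponent, is a quotient of $D^U$.

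Now $I^\bullet(r)[p^m]$ is an injective resolution of $\mu^{\otimes r}$ by discrete $R_m[\Gc_F]$-modules. Taking $\Gc_K$-invariants gives an exact sequence $0\to B\to E\to Y\to J^r_m\to0$, where
\[
B=Z^{r-1}(r)[p^m]^{\Gc_K},\quad E=I^{r-1}(r)[p^m]^{\Gc_K},\quad Y=Z^r(r)[p^m]^{\Gc_K}.
\]
The $R_mG$-module $E$ is injective, hence free. By \eqref{eq:div} and Lemma \ref{le:perm}, $Y=\bigoplus Y_i$ is a permutation module. By \eqref{eq:div} again,
\[
Q=T_p\bigl(Z^{r-1}(r-1)^{\Gc_{K(\mu)}}\bigr)
\]
is a coflasque $\Pi$-module, and $B=B(Q)$. For $r=1$ we get $Q=\Z_p$.

It remains to compute the ranks. The group $J^r_1(K_i)$ is the cokernel of $E[p]^{H_i}\to Y[p]^{H_i}$, and $N_{K_i/F}$ is induced by the trace $\operatorname{tr}_i\colon Y[p]^{H_i}\to Y[p]^G$. Since $E[p]$ is free over $\F_pG$, the image of $E[p]^G$ lies in that of $\operatorname{tr}_n$. Thus $e^r_i=\dim(\operatorname{im}\operatorname{tr}_i/\operatorname{im}\operatorname{tr}_{i+1})$. On a summand $\F_pG_j$, the map $\operatorname{tr}_i$ is onto the fixed line if $j\ge i$, and is zero otherwise. So $e^r_i$ is the rank of $Y_i$. \qed

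\begin{remark*}
Let $r=1$. Then $B=\mu\cap K^\times$ is a cyclic group, so it lies in a free summand of $E$ of rank at most one. A complement embeds in $Y$ with its socle inside $Y_n$, so the quotient of $Y$ by this complement is again a permutation module. Hence $J^1_m$ is a permutation module modulo one relation. After a change of basis, the nonzero coefficients of this relation in each $Y_i$ are distinct, so it involves a bounded number of generators. This reproves the finiteness statement of \cite{MSS2}.
\end{remark*}

We will need the arithmetic meaning of the map $E/B\to Y$.

\begin{proposition}\label{pr:phi}
Let $H\le G$ and $F'=K^H$. Then $H^1(H,Y)$ embeds in $H^{r+1}(F',\Q_p/\Z_p(r))$, and the resulting map on $H^2(H,B)\simeq H^1(H,E/B)$ is
\[
H^2(H,B)\xrightarrow{\ \inf\ }H^2(F',B)\to H^2(F',Z^{r-1}(r))=H^{r+1}(F',\Q_p/\Z_p(r)).
\]
If $n=1$, $r=2$ and $H=G$, every class in its image is a sum of classes $A\cup(b)$ with $A\in\Br(K/F)$ and $b\in F^\times$.
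\end{proposition}

\begin{proof}
Put $D=Z^r(r)^{\Gc_K}$. By \eqref{eq:div}, $H^1(H,Y)$ embeds in $H^1(H,D)$. By inflation, this embeds in $H^1(F',Z^r(r))=H^{r+1}(F',\Q_p/\Z_p(r))$. The formula follows from naturality of connecting maps.

For $n=1$, the group $H^1(G,Y)$ is spanned by the classes $\chi\cup y$, where $\chi$ generates $H^1(G,\F_p)$ and $y\in Y[p]^G$. For $r=2$, such a $y$ represents a class in $H^2(F,\mu_p^{\otimes2})$, which is a sum of symbols $(a)\cup(b)$. Take $A=\chi\cup(a)$.
\end{proof}

\section{Function Fields and the Proof of Theorem \ref{th:3}}\label{se:3}

\subsection{Three constructions}

First, given $\Pi$, let it act on $L_0=\Q(\mu)(x_g:g\in\Pi)$ through its action on $\mu$ and by permuting the variables. Put $k_0=L_0^\Pi$. For every regular extension $F$ of $k_0$, the field $K=L_0^\Gamma\otimes_{k_0}F$ is an extension of $F$ of type $\Pi$. All the extensions we construct have this form.

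Second, Milnor's exact sequence, split by specializing at infinity, gives a $G$-isomorphism
\begin{equation}\label{eq:milnor}
J^r_m(K(x))\simeq J^r_m(K)\oplus\bigoplus_yJ^{r-1}_m(K\otimes_FF(y)),
\end{equation}
where $y$ runs over the closed points of $\mathbb A^1_F$. Passing to $F(x)$ preserves the type and embeddability, and raises $\operatorname{cd}_p$ by at most one. So it suffices to realize summands in degree $2$. Since $J^0_m(K\otimes_FK_i)=R_mG_i$, each $R_mG_i$ occurs in every degree over a suitable rational function field.

Third, suppose $\operatorname{char}F=0$. Let $X$ be the affine line, a torsor under a simply connected semisimple group, or a torus with coflasque character lattice. Let $Q_X$ be zero in the first two cases, and the character lattice in the third. The units of $X_{\bar F}$ are $\bar F^\times\oplus Q_X$, and $X$ has trivial Picard group over every algebraic extension of $F$. Hence there is a decomposition of $\Gc_F$-modules
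\begin{equation}\label{eq:split}
\bar F(X)^\times=\bar F^\times\oplus Q_X\oplus\bigoplus_x\Z[\Gc_F/\Gc_{F_x}]\,f_x .
\end{equation}
Here $x$ runs over the prime divisors of $X$, the field $F_x$ is the algebraic closure of $F$ in the residue field $\kappa(x)$, and $f_x\in F_x[X]$ is any equation for the corresponding geometric component of $x$. By Kummer theory, each lattice summand $\Lambda$ in \eqref{eq:split} determines a class
\[
\tau_\Lambda\in H^1(F(X),\Hom(\Lambda,\mu)).
\]

\subsection{Necessity}

Take the presentation of Section \ref{se:1}. If $\operatorname{cd}_pF\le r$, then $N_{K/F}$ is onto $J^r_1(F)$, so $Y$ is free. Proposition \ref{pr:test} and Lemma \ref{le:BC}(1) give the condition in (1).

Suppose instead that $K/F$ is embeddable. Inflation from $H\le G$ to its preimage in $\Z/p^{n+m}\Z$ multiplies the periodicity class by $p^m$, so it is zero on $H^2(H,B)$. By Proposition \ref{pr:phi} and Lemma \ref{le:zero}, the map $E/B\to Y$ is stably zero. Hence $J^r_m$ is stably isomorphic to $Y\oplus\Omega^{-2}B$. Now apply Proposition \ref{pr:test} and Lemma \ref{le:BC}(1) to $\Omega^{-2}B$.

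\subsection{Sufficiency}

Choose a regular extension $k/k_0$ with $\operatorname{cd}k\le1$, for example a pseudo algebraically closed one \cite[Chs.~11 and 13]{FJ}. Put $k'=L_0^\Gamma\otimes_{k_0}k$. Then $k'/k$ lies in a $\Z_p$-extension, so all its base changes below are embeddable. The free module $R_mG$ occurs in degree $2$ over $k(x)$. Indeed, a point with residue field $k'(\mu)$ contributes the module induced from $H^1(k'(\mu),\mu)$ to \eqref{eq:milnor}, and this group contains a copy of $R_m$.

Let $M$ be a non-free indecomposable summand of some $C(S)$. By Lemma \ref{le:BC}(1), it is a summand of $\Omega^{-2}B(Q)$ for a coflasque lattice $Q$. Since $\operatorname{cd}k\le1$ and $Q\otimes\mu$ is free over $R_m$, the discrete $R_m[\Gc_k]$-module $Q\otimes\mu$ has an injective resolution of length one. Taking $\Gc_{k'}$-invariants shows that
\[
\Theta=H^1(k',Q\otimes\mu)
\]
is stably isomorphic to $\Omega^{-2}B(Q)$. So $M$ is a summand of $\Theta$.

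Let $T$ be the $k$-torus with character lattice $Q$, and put $F=k(T)$. For every finite $R_mG$-module $N$, the map
\begin{equation}\label{eq:cup}
\cup\,\tau_Q\colon H^1(k,Q\otimes\mu\otimes N)\to H^2(F,\mu^{\otimes2}\otimes N)
\end{equation}
is injective. To see this, note that its image dies over $\bar k(T)$. The Hochschild--Serre spectral sequence then maps this image to $H^1(k,\bar k(T)^\times\otimes\mu\otimes N)$. Up to sign, the composite is induced by $Q\to\bar k(T)^\times$, which splits by \eqref{eq:split}.

We next enlarge $F$, by the method of towers due to Merkurjev. Let $X$ be a torsor under a simply connected semisimple group, and let $N'$ be a finite $R_m\Pi$-module. The classes $\tau_\Lambda$ show that $H^1(F(X),N')\to H^1(\bar F(X),N')^{\Gc_F}$ is onto. Hence $H^2(F,N')\to H^2(F(X),N')$ is injective. Adjoin, repeatedly and transfinitely, the function fields of the Weil restrictions of all varieties $\Nrd_A=b$, where $A$ is a central simple algebra over a finite extension and $b\neq0$. We obtain a regular extension, again called $F$, for which \eqref{eq:cup} is still injective and all reduced norms over all finite extensions are onto. By the theorem of Merkurjev and Suslin \cite[II.4.5]{Se}, the last property is equivalent to $\operatorname{cd}F\le2$.

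Corestriction gives a map $(\Theta\otimes N)_G\to H^1(k,Q\otimes\mu\otimes N)$. It is an isomorphism, because both sides are right exact in $N$ and it is an isomorphism for $N=R_mG$. By the projection formula, its composite with \eqref{eq:cup} factors through $(J^2_m\otimes N)_G$. Thus $\cup\,\tau_Q\colon\Theta\to J^2_m$ is a pure injection. The finite summand $M$ of $\Theta$ is therefore a summand of $J^2_m$. Together with \eqref{eq:milnor}, this proves Theorem \ref{th:3}. \qed

\section{Proof of Theorem \ref{th:2}}\label{se:2}

Necessity follows from Theorem \ref{th:1} and Proposition \ref{pr:test}. For sufficiency, let $p$ be odd and $n=1$. Fix an admissible module, with $B=B(Q)$ and associated subspace $\Kc\subset H^2(G,B)$. We will construct a field to which Lemma \ref{le:retract} applies.

Write $H^3(F)=H^3(F,\Q_p/\Z_p(2))$. Let $B_F$ be the module $B$ of Section \ref{se:1} for $r=2$, and let $\phi_F\colon H^2(G,B_F)\to H^3(F)$ be the map of Proposition \ref{pr:phi}. Let $T$ be the $k_0$-torus with character lattice $Q$. We use three published results, all in characteristic zero.

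\begin{itemize}
\item[(A)] (Merkurjev \cite{M}.) Suppose a reductive group has trivial Picard group over every finite extension. Then for every variety on which it acts, the Grothendieck group of equivariant coherent sheaves maps onto the ordinary one.
\item[(B)] (Blinstein--Merkurjev \cite[\S4]{BM}.) Let $T'$ be a $k$-torus with dual torus $T'^\circ$, and let $y\in H^1(k,T'^\circ)$ be nonzero of odd order. Then the cup product of $y$ with a generic $T'$-torsor is nonzero in $H^3(-,\Q/\Z(2))$.
\item[(C)] (Rost; see \cite[Part 2, \S9]{GMS}.) Let $X$ be a torsor under an absolutely simple simply connected group. Then the kernel of $H^3(F,\Q/\Z(2))\to H^3(F(X),\Q/\Z(2))$ is cyclic, generated by the Rost invariant of $X$.
\end{itemize}

\subsection{The contribution of divisors}

Let $X$ be as in \eqref{eq:split}, with $Q_X$ equal to $0$ or $Q$. Put $B_x=(\Z[\Gc_F/\Gc_{F_x}]\otimes\mu)^{\Gc_K}$. If $K\subset F_x$, this $G$-module is induced; otherwise it is a cyclic group. So $H^2(G,B_x)$ has order at most $p$. Let $A_x\in\Br(F_x)$ be the image of a generator under inflation and Shapiro's lemma.

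\begin{lemma}\label{le:decomp}
There is a decomposition $B_{F(X)}=B_F\oplus B(Q_X)\oplus\bigoplus_xB_x$. Up to sign, $\phi_{F(X)}$ is induced by $\phi_F$ on the first summand, is cup product with $\tau_{Q_X}$ on the second, and takes the generator of $H^2(G,B_x)$ to $\cor_{F_x/F}(A_x\cup(f_x))$.
\end{lemma}

\begin{proof}
The module $B_F$ consists of the $\Gc_K$-equivariant homogeneous $1$-cocycles on $\Gc_F$ with values in $\mu^{\otimes2}$. The equivariant $0$-cochains factor through $\Pi$, so they are the same for $F$ and $F(X)$. Hence $B_{F(X)}/B_F$ is the cokernel of $H^1(K,\mu^{\otimes2})\to H^1(K(X),\mu^{\otimes2})$. By inflation--restriction it embeds in
\[
(\bar F(X)^\times\otimes\mu)^{\Gc_K}=B(Q_X)\oplus\bigoplus_xB_x .
\]
Evaluating a homogeneous cocycle for $\tau_\Lambda$ gives a $G$-map $(\Lambda\otimes\mu)^{\Gc_K}\to B_{F(X)}$. These maps form a section, and on each of them $\phi_{F(X)}$ is cup product with $\tau_\Lambda$ up to sign.
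\end{proof}

\begin{lemma}\label{le:nrd}
Let $X$ be $T$ or a torsor under a simply connected semisimple group. One can choose the $f_x$ so that every nonzero class in $\phi_{F(X)}\bigl(\bigoplus_xH^2(G,B_x)\bigr)$ has a nonzero residue on $X$.
\end{lemma}

\begin{proof}
The class $\cor(A_x\cup(f_x))$ has residue $\pm(A_x)_{\kappa(x)}$ at $x$ and no other residue. It is therefore enough to show that if $\kappa(x)$ splits $A_x$, then $f_x$ may be chosen to be a reduced norm from $A_x$ over $F_x(X)$. Replace $F$ by $F_x$, and let $A$ be an algebra of degree $d$ representing $A_x$.

Apply (A) to the product of $X$ with the Severi--Brauer variety of $A$. Quillen's computation for Severi--Brauer schemes \cite[\S8]{Qu} then shows that $\mathsf K_0(A)\to\mathsf K_0(A\otimes F[X])$ is onto. Hence $\mathsf K_0(A\otimes F[X])$ injects into $\mathsf K_0(A_{F(X)})$. By localization, the boundary map $\partial$ from $\mathsf K_1(A_{F(X)})$ to the Grothendieck group of finitely generated torsion $A\otimes F[X]$-modules is onto.

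The simple $A_{\kappa(x)}$-module has dimension $d$ over $\kappa(x)$. Take a finitely generated $A\otimes F[X]$-submodule spanning it, and write its class as $\partial g$. The length of $\partial g$ over the local ring of a prime divisor $x'$ is $d\cdot v_{x'}(\Nrd g)$. This length is $d$ for $x'=x$ and $0$ otherwise. So we may take $f_x=\Nrd g$.
\end{proof}

\subsection{The generic point of the torus}

\begin{lemma}\label{le:inj}
The map $\phi_{k_0(T)}$ is injective on $H^2(G,B(Q))$.
\end{lemma}

\begin{proof}
Let $T^\circ=Q\otimes\mathbb G_m$. We claim that each map in
\begin{multline*}
H^2(G,B(Q))\to H^2(\Pi,Q\otimes\mu)\to H^2(\Pi,Q\otimes\Q(\mu)^\times)\\
\to H^2(\Pi,Q\otimes L_0^\times)\to H^2(k_0,T^\circ)
\end{multline*}
is injective. As $p$ is odd, the Sylow $p$-subgroup of $\Gamma$ is cyclic and $\mu$ is cohomologically trivial for it. Lemma \ref{le:perm} then gives $H^1(\Gamma,Q\otimes\mu)=0$, which handles the first map. For the second, choose a prime $\ell$ that is a primitive root modulo $p^2$. It is inert in $\Q(\mu)$, and the $p$-part of the multiplicative group of the residue field is $\mu$. Reducing $a\ell^{-v_\ell(a)}$ gives an equivariant retraction $\Q(\mu)^\times\to\mu$. The third map is injective because $L_0^\times/\Q(\mu)^\times$ is a permutation module and $Q$ is coflasque. The fourth is injective by Hilbert 90.

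Let $z\in H^2(k_0,T^\circ)$ be the image of a nonzero class. Choose an exact sequence of lattices $0\to Q\to P\to Q'\to0$ with $P$ free over $\Z\Pi$, and let $T'$ be the torus with character lattice $Q'$. Since $z$ is inflated from $\Pi$, it dies in $H^2(k_0,P\otimes\mathbb G_m)$. So $z=\partial y$ for a unique $y\in H^1(k_0,T'^\circ)$, which is nonzero of $p$-power order. If $\eta$ is the generic point of $T$, then $\partial\eta\in H^1(k_0(T),T')$ is a generic torsor. By Lemma \ref{le:decomp}, the value of $\phi_{k_0(T)}$ on our class is $\pm z\cup\eta=\pm y\cup\partial\eta$. This is nonzero by (B).
\end{proof}

\subsection{Imposing the relations}

Put $V=H^2(G,B)/\Kc$. For a regular extension $F$ of $k_0(T)$, Lemma \ref{le:decomp} gives an inclusion $i\colon B\to B_{k_0(T)}\subset B_F$.

\begin{definition*}
A \emph{retraction pair} for $F$ consists of a $G$-map $\rho\colon B_F\to B$ with $\rho i=1$ and a linear map $\pi\colon H^3(F)[p]\to V$, such that $\pi\phi_F$ is the map $H^2(G,B_F)\to V$ induced by $\rho$.
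\end{definition*}

The field $k_0(T)$ has a retraction pair. Choose the $f_x$ as in Lemma \ref{le:nrd}, and let $\rho$ be the projection onto $B(Q)$. Suppose $\phi(z_0+z_1+z_2)=0$, where the three terms come from $B_{k_0}$, $B(Q)$ and $\bigoplus B_x$. The first two have unramified images, so $\phi(z_2)=0$. Specializing at the identity of $T$ gives $\phi(z_0)=0$. Lemma \ref{le:inj} then gives $z_1=0$. Thus $\rho$ kills $\ker\phi$, and a suitable $\pi$ exists.

\begin{lemma}\label{le:symbol}
Let $(\rho,\pi)$ be a retraction pair for $F$. Let $A\in\Br(K/F)$ and $b\in F^\times$ satisfy $\pi(A\cup(b))=0$. Then $(\rho,\pi)$ extends to a finitely generated regular extension of $F$ over which $A\cup(b)=0$.
\end{lemma}

\begin{proof}
We may assume $A\cup(b)\ne0$. Represent $A$ by an algebra of degree $p$, and let $X$ be the $\mathrm{SL}_1(A)$-torsor $\Nrd_A=b$. The kernel of $H^3(F)\to H^3(F(X))$ is cyclic by (C), and it is killed by $p$ since $X(K)\neq\emptyset$. It is therefore generated by $A\cup(b)$, and $\pi$ descends to the image of $H^3(F)[p]$.

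By Lemma \ref{le:nrd}, this image meets $\phi_{F(X)}(\bigoplus H^2(G,B_x))$ trivially. Extend $\pi$ by zero on the latter space, and then arbitrarily. Extend $\rho$ by zero on every $B_x$.
\end{proof}

A general relation is a sum of such classes, and its terms need not lie in $\ker\pi$. One new variable repairs this.

\begin{proposition}\label{pr:kill}
Let $(\rho,\pi)$ be a retraction pair for $F$, and let $\alpha\in\phi_F(i\Kc)$. Then $(\rho,\pi)$ extends to a finitely generated regular extension of $F$ over which $\alpha=0$.
\end{proposition}

\begin{proof}
Take $X=\mathbb A^1$ with coordinate $c$. Choose $f_0=c$ at the origin, and normalize the other $f_x$ by $f_x(0)=1$. The class $A_0$ attached to the origin lies in the $\F_p$-space $\Br(K/F)$. By Proposition \ref{pr:phi} we can write
\[
\alpha=A_0\cup(b_0)+\sum_{l=1}^sA'_l\cup(b_l),
\]
where $A'_1,\dots,A'_s\in\Br(K/F)$ are linearly independent modulo $A_0$. Choose a linear map $\lambda\colon\Br(F)[p]\to V$ with $\lambda(A_0)=0$ and $\lambda(A'_l)=\pi(A'_l\cup(b_l/b_0))$.

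Over $F((c))$, each $h\in H^3(F(c))[p]$ is uniquely $h_0+A\cup(c)$ with $h_0\in H^3(F)[p]$ and $A\in\Br(F)[p]$. Put $\pi'(h)=\pi(h_0)+\lambda(A)$. Then $\pi'$ kills $A_0\cup(c)$. It also kills $\cor(A_x\cup(f_x))$ for $x\ne0$, since that class dies over $F((c))$. So extending $\rho$ by zero on the $B_x$ gives a retraction pair for $F(c)$. Now
\[
\alpha=\Bigl(A_0+\sum_lA'_l\Bigr)\cup(b_0c)+\sum_lA'_l\cup\Bigl(\frac{b_l}{b_0c}\Bigr)-A_0\cup(c).
\]
By construction, $\pi'$ kills every term after the first. It kills $\alpha$ by the definition of a retraction pair, so it kills the first term too. Apply Lemma \ref{le:symbol} to the terms in turn.
\end{proof}

Apply Proposition \ref{pr:kill} to a basis of $\Kc$, starting from $k_0(T)$. We obtain a field $F$ that has a retraction pair and satisfies $i\Kc\subset\ker\phi_F$. The existence of $\pi$ gives $\rho(\ker\phi_F)\subset\Kc$. By Proposition \ref{pr:phi}, $\ker\phi_F$ is the subspace attached to the presentation of $J^2_m$. Lemma \ref{le:retract} now realizes every indecomposable summand of our admissible module in degree $2$, except possibly $R_m$ and $R_mG$. These two modules, and the higher degrees, are supplied by \eqref{eq:milnor}. This proves Theorem \ref{th:2}. \qed

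\begin{remark*}
For $n\ge2$, a divisor contributes a Brauer class over each of several intermediate fields. The argument would need a single $f_x$ that works for all of them, and Lemma \ref{le:nrd} does not provide one.
\end{remark*}

\section{Proof of Theorem \ref{th:4}}\label{se:4}

The list of summands is finite for $r=1$ by \cite{MSS2}, or by the remark in Section \ref{se:1}. It is finite for $m=1$ because $\F_pG$ has only $p^n$ indecomposable modules. Assume from now on that $r,m\ge2$.

By Theorem \ref{th:3} and Lemma \ref{le:BC}(3), the list is infinite once we find infinitely many indecomposable summands of modules $C(S)$, or of modules $B(Q)$, for a type $G\times\Gamma$. For the type $G\times R_m^\times$, inflating $S$ to larger values of $n$ and $m$ keeps it flasque and does not change $C(S)$. So when $p=2$ we need infinite families only for $(n,m)=(1,3)$ and $(2,2)$.

\subsection{First-order deformations}

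Let $u=1+p$ if $p$ is odd, and let $u=5$ if $p^m=8$. Let $\gamma\in R_m^\times$ be the class of $u^{-1}$, of order $h$. Put $\Pi_0=G\times\langle\gamma\rangle$ and $t=\gamma-u\in\Z\Pi_0$. For a $\Pi_0$-lattice $P$, write $P/t$ for the cokernel of $t$ on $P\otimes\Z_p$. If $t'=\sum_{l<h}\gamma^lu^{h-1-l}$, then $tt'=1-u^h$ is $p^m$ times a $p$-adic unit. Hence multiplication by $t'$ identifies $P/t$ with the kernel of $t$ on $P/p^m$. For the type $\Pi_0$ we thus have $B(P)\simeq P/t=C(P)$.

Let $M$ be a finite $R_mG$-module, and put $M'=M\otimes\mu^{-1}$, on which $t=0$. An exact sequence $0\to Q_0\to P_0\to M'\to0$, with $P_0$ a lattice, gives
\begin{equation}\label{eq:snake}
0\to M\xrightarrow{\ \bar x\mapsto tx\ }Q_0/t\to P_0/t\to M\to0 .
\end{equation}
The first map is a unit multiple of the map $j$ of Lemma \ref{le:res}. We split it by lifting $M'$ modulo $t^2$. This idea comes from the weak liftings of Auslander, Ding and Solberg \cite{ADS}.

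\begin{proposition}\label{pr:odd}
Let $p$ be odd, and let $M=R_m^k$ be an $R_mG$-module with $\sigma\equiv1\pmod p$. Then $M$ is a summand of $B(Q_0)$ for a coflasque $\Pi_0$-lattice $Q_0$.
\end{proposition}

\begin{proof}
Here $h=p^{m-1}$. Put $\lambda=\log u$ and $\Oc=\Z_p[\epsilon]/(\epsilon^2,h(\lambda+\epsilon))$, so that $\epsilon\Oc\simeq\Oc/\epsilon\Oc=R_m$. For a $k\times k$ matrix $X$ over $\Z_p$, put $u^X=\exp(\lambda X)$ and $[X]=u^X(1+\epsilon X)$.

We claim that if $u^X$ fixes $v\in\Z_p^k$ modulo $p^m$, then $[X]$ fixes $v$ in $\Oc^k$. The hypothesis says that $Xv\in h\Z_p^k$, and
\[
[X]v-v=(\lambda+\epsilon)Xv+\sum_{l\ge2}\frac{\lambda^l}{l!}X^lv+\epsilon(u^X-1)Xv .
\]
Each term vanishes in $\Oc^k$, because $\lambda^l/l!\in p\lambda\Z_p$ and $ph\lambda=-ph\epsilon=0$ in $\Oc$.

Write the action of $\sigma$ on $M$ as $u^A$, and let $\sigma^a\gamma^b$ act on $\Oc^k$ by $[aA+b]$. By the claim, this is an action of $\Pi_0$, and $\Oc^k\to M'$ is onto on the fixed points of every subgroup. Take $P_0\to M'$ as in Lemma \ref{le:res}. It lifts to a map $P_0\to\Oc^k$, which restricts to $Q_0/t\to\epsilon\Oc^k\simeq M$. Since $t$ acts on $\Oc^k$ as $u\epsilon$, this splits the first map of \eqref{eq:snake}.
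\end{proof}

The modules in Proposition \ref{pr:odd} are closed under duality, so the last sentence of Theorem \ref{th:4} follows. For an infinite family, take $\sigma=1+p^{m-1}A$, where $A$ has irreducible characteristic polynomial modulo $p$.

In the two families for $p=2$ below, $A$ is a $k\times k$ integer matrix, $k\ge2$, with irreducible characteristic polynomial modulo $2$. In particular $A$ and $A+1$ are invertible modulo $2$.

\begin{proposition}
Let $(p,n,m)=(2,1,3)$. The indecomposable module $M=R_3^k$ with $\sigma=1+4A$ is a summand of $B(Q)$ for a coflasque lattice $Q$ over $\Pi=G\times R_3^\times$.
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_0\times\langle c\rangle$ with $c=-1$. Let $P_0=(\Z\Pi_0)^k\oplus\Z^k$ map to $M'$ by $(v,w)\mapsto v+6w$, with kernel $Q_0$. Let $P=(P_0\otimes\Z\langle c\rangle)\oplus\Z^k$ map to $M'$ by the induced map on the first summand and by $4$ on the second, with kernel $Q$. The fixed points in $M'$ of a nontrivial subgroup of $\Pi_0$ are $2M'$. Those of a subgroup not contained in $\Pi_0$ are $4M'$. So $Q$ is coflasque by Lemma \ref{le:res}.

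Put $\Oc=\Z_2\langle\gamma\rangle/(t^2)$. In this ring $8=2t$, and $t\Oc\simeq\Oc/t\Oc=R_3$. The matrix $s=1+(\gamma-1)A$ lifts $\sigma$ and satisfies $s^2=1+4t(A-A^2)$. Define a $\gamma$-equivariant lift $g\colon P_0\to\Oc^k$ by
\[
g(v+\sigma v',w)=v+sv'+(1+\gamma)w\qquad(v,v',w\in\Z^k).
\]
Then $2(g\sigma-sg)=0$. So $g$ induces an additive retraction $Q_0/t\to t\Oc^k\simeq M$ that is $G$-equivariant on $M+2(Q_0/t)$.

Define $P\to P_0$ by $c\mapsto-1$ on the first summand and $w\mapsto(0,2w)$ on the second. This commutes with the maps to $M'$. It therefore induces a $G$-map $B(Q)\to Q_0/t$ compatible with $j$. It remains to show that every $z$ in its image lies in $M+2(Q_0/t)$.

We have $B(P)=(1-c)\ker(t\mid P_0/8)\oplus4R_3^k$, which maps into $2(P_0/t)$. So the image of $z$ in $P_0/t$ has the form $2z'$, and $z'$ maps into $M[2]$. The $2$-torsion of the summand $(\Z/4\Z)^k$ of $P_0/t$ maps onto $M[2]$. Hence we may choose $z'$ to map to zero in $M$, and \eqref{eq:snake} finishes the proof.
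\end{proof}

\subsection{Coefficients modulo $4$}

Let $p^m=4$ and $\Pi=G\times\langle c\rangle$ with $c=-1$. Let $W$ be a $G$-lattice, put $\bar W=W/2$, and let $\theta\colon P\to\bar W$ be a surjection from a permutation $G$-lattice. Let $c$ act by $1$ on $P$ and by $-1$ on $W$, and put
\[
S=\{(x,w)\in P\oplus W:\theta x=\bar w\}.
\]
Then $S_{\langle c\rangle}=P$, so $S_U$ is torsion-free whenever $c\in U$. The other subgroups are cyclic. The cohomology sequence of $0\to S\to P\oplus W\to\bar W\to0$ therefore shows that $S$ is flasque if and only if
\begin{equation}\label{eq:fl}
2H^1(U,W)=0\quad\text{and}\quad\theta(P^U)+\overline{W^U}=\bar W^U\qquad\text{whenever }c\notin U .
\end{equation}
Moreover $C(S)=\{(x,w)\in P/2\oplus W/4:\theta x=\bar w\}$.

\begin{proposition}
For $(p,n,m)=(2,2,2)$, the modules $C(S)$ with $S$ flasque have infinitely many indecomposable summands.
\end{proposition}

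\begin{proof}
Put $y=1+\sigma$ and $\nu=(1+\sigma+\sigma^2+\sigma^3)/2$. Let $W=(\Z G+\Z\nu)^k$, so that $\bar W=(\F_2[y]/(y^3)\oplus\F_2\nu)^k$. Let $P=(\Z G)^k\oplus(\Z G_1)^k$, with $\theta(v,v')=v+yv'+\nu Av'$ for $v,v'\in\Z^k$. This map is onto because $A$ is invertible modulo $2$.

We check \eqref{eq:fl}. The first condition holds because $(\Z G)^k$ is free over $U$ and $W/(\Z G)^k$ is killed by $2$. For the second, note that $\nu$ is fixed by $\sigma$, that $\nu-\sigma-\sigma^3$ is fixed by $c\sigma$, and that $\nu-\sigma^2-\sigma^3$ is fixed by $c\sigma^2$. Their reductions are $\nu$, $\nu+y^2$ and $\nu+y$.

For $|U|=4$ we have $\bar W^U=\langle y^2,\nu\rangle^k$ and $\theta(P^U)=y^2\F_2^k$, so the condition holds. For $|U|=2$ we have $\bar W^U=\langle y,y^2,\nu\rangle^k$, and $\theta(P^U)$ is spanned by $y^2\F_2^k$ and the vectors $yv+\nu Av$. The condition holds because $A+1$ is invertible. So $S$ is flasque.

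For any $R_2G$-module $M$, put $\delta=\sigma^2-1$ and $M^\flat=\{x\in M:\delta x\in2M\}$. Consider the vector space $(2M)^{\sigma^2}/\delta(2M)$, with the four subspaces given by the $\sigma^2$-fixed elements of
\[
y(2M),\qquad(2M)^G,\qquad\delta M^\flat,\qquad2M^\flat .
\]
This is an additive functor of $M$.

Take $M=C(S)$. Then $2M\simeq\bar W$, so the space is $y\F_2^k\oplus\nu\F_2^k$, and the first two subspaces are the axes. Also $M^\flat$ consists of the pairs $(x,w)$ with $\delta x=0$. Since $\delta y=2(\nu-y)$ in $W$, the third subspace is the diagonal. The fourth is the graph of $A$. This configuration is indecomposable. Hence it comes from a single indecomposable summand of $C(S)$, which has order at least $2^{2k}$.
\end{proof}

\begin{proposition}
For $(p,n,m)=(2,1,2)$, admissible modules have only finitely many indecomposable summands up to isomorphism.
\end{proposition}

\begin{proof}
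By Lemma \ref{le:BC}(2) we may take $\Pi=G\times\langle c\rangle$. We first recall the classification of flasque lattices for this group (compare \cite[\S1]{CTS}), working over $\Z_2$.

A flasque lattice $S$ is a permutation lattice over $\langle c\rangle$, and $S_{\langle c\rangle}$ is one over $G$. So $S$ has the form above, with $P=S_{\langle c\rangle}$ and $W=S/S^{\langle c\rangle}$. Write $W$ as a sum of $a$ trivial lattices, $b$ sign lattices and a free lattice. Two surjections $\theta$ with the same $\theta(P^G)$ factor through each other. So up to permutation summands, $S$ is determined by $W$ and the image of $P^G$ in $\hat H^0(G,\bar W)=\F_2^a\oplus\F_2^b$.

By \eqref{eq:fl} this image projects onto both factors. It is therefore a sum of coordinate lines and diagonals, and only a diagonal gives a lattice that is not a permutation lattice. Dually, there is at most one indecomposable coflasque lattice that is not a permutation lattice. It must be the second syzygy $Q_1$ of $\Z_2$.

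Let $R_2^-$ be $R_2$ with $\sigma=-1$. The permutation lattices give the modules $R_2G$, $\F_2G$, $R_2$, $\F_2$ and $R_2^-$. Thus every $B=B(Q)$ is a sum of copies of these and of $B(Q_1)$. The first two have $H^2(G,-)=0$. The other four have $H^2(G,-)=\F_2$; for $B(Q_1)$ this holds because $\Omega^{-2}B(Q_1)=C(\Z)=\F_2$. Accordingly, write $H^2(G,B)=V_1\oplus V_2\oplus V_3\oplus V_4$.

The nonzero maps $R_2\to\F_2\to R_2^-$ are isomorphisms on $H^2$. Hence automorphisms of $B$ induce all automorphisms of $H^2(G,B)$ that preserve $V_4$ and the flag $V_3\subset V_2+V_3\subset V_1+V_2+V_3$. Together with $\Kc$, these subspaces form a representation of a quiver of type $D_6$. By Gabriel's theorem, the pair $(B,\Kc)$ is a direct sum of pairs from a fixed finite list. Choose a finite presentation for each pair on the list, and apply Lemma \ref{le:retract}.
\end{proof}

With Theorem \ref{th:1} and Proposition \ref{pr:test}, this completes the proof of Theorem \ref{th:4}. \qed

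\begin{example*}
Let $p$ be odd, $n=1$ and $m\ge3$, and consider
\[
M=\Z_pG/\langle p(\sigma-u)\rangle,\qquad u=1+p .
\]
This module is indecomposable of exponent $p^3$. Its reduction $M/p$ is free, so no result modulo $p$ excludes it. We show that it is never a summand of $J^r_m$.

Suppose that it is, so that it is a summand of an admissible module. Since $M$ is cohomologically trivial, every map to $M$ from a permutation module is stably zero. Hence $M$ is a summand of $\Omega^{-2}B(Q)$. By Lemma \ref{le:BC}, and because $[G\times R_m^\times:\Pi_0]$ is prime to $p$, it is a summand of $S/t$ for a flasque $\Pi_0$-lattice $S$.

Since $t$ is injective on each lattice $S_U$, the sequence $0\to S/t\to S/t^2\to S/t\to0$ stays exact on all coinvariants. Its component on $M$ is an extension $0\to M\to\Ec\to M\to0$ with the same property, in which $t$ induces the identity of $M$. Let $e\in\Ec$ lift $1$, and let $f$ be the element $(\gamma-1)(\sigma-\gamma)e$ of the submodule $M$.

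Taking coinvariants under $\gamma$ and under $\sigma^{-1}\gamma$ shows that $f\in pM\cap(\sigma-u)M=p^2M$. So $f$ is killed by $\sum_{l<p}\gamma^l\sigma^{p-1-l}$, which means that $\gamma$ fixes $e'=(\gamma^p-1)e$. Next, $\gamma^{p^2}$ acts trivially on $M$, and hence on $\Ec$ by exactness of coinvariants. Thus $pe'=0$. It follows that $te'=(\gamma-1-p)e'=0$, so $u^p-1$ kills $M$. This contradicts $p^2M\ne0$.
\end{example*}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Auslander, S.~Ding, \O.~Solberg, Liftings and weak liftings of modules, \emph{J. Algebra} 156 (1993).

\bibitem{BM} S.~Blinstein, A.~Merkurjev, Cohomological invariants of algebraic tori, \emph{Algebra Number Theory} 7 (2013).

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, La $R$-\'equivalence sur les tores, \emph{Ann. Sci. \'Ecole Norm. Sup.} 10 (1977).

\bibitem{EM} S.~Endo, T.~Miyata, On a classification of the function fields of algebraic tori, \emph{Nagoya Math. J.} 56 (1975).

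\bibitem{FJ} M.~Fried, M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological Invariants in Galois Cohomology}, Amer. Math. Soc., 2003.

\bibitem{LMSS} N.~Lemire, J.~Min\'a\v{c}, A.~Schultz, J.~Swallow, Galois module structure of Galois cohomology for embeddable cyclic extensions of degree $p^n$, arXiv:0904.3719.

\bibitem{LMS} N.~Lemire, J.~Min\'a\v{c}, J.~Swallow, Galois module structure of Galois cohomology and partial Euler--Poincar\'e characteristics, \emph{J. Reine Angew. Math.} 613 (2007).

\bibitem{M} A.~Merkurjev, Equivariant $K$-theory, in \emph{Handbook of $K$-theory}, Springer, 2005.

\bibitem{MSS1} J.~Min\'a\v{c}, A.~Schultz, J.~Swallow, Galois module structure of $p$th-power classes of cyclic extensions of degree $p^n$, \emph{Proc. London Math. Soc.} 92 (2006).

\bibitem{MSSp} J.~Min\'a\v{c}, A.~Schultz, J.~Swallow, Galois module structure of Milnor $K$-theory mod $p^s$ in characteristic $p$, \emph{New York J. Math.} 14 (2008).

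\bibitem{MSS2} J.~Min\'a\v{c}, A.~Schultz, J.~Swallow, Galois module structure of the units modulo $p^m$ of cyclic extensions of degree $p^n$, arXiv:2105.13216.

\bibitem{MSS3} J.~Min\'a\v{c}, A.~Schultz, J.~Swallow, Arithmetic properties encoded in the Galois module structure of $K^\times/K^{\times p^m}$, arXiv:2105.13221.

\bibitem{Qu} D.~Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Se} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{TW} B.~Torrecillas, Th.~Weigel, Lattices and cohomological Mackey functors for finite cyclic $p$-groups, arXiv:1209.1932.

\bibitem{V} V.~Voevodsky, On motivic cohomology with $\Z/l$-coefficients, \emph{Ann. of Math.} 174 (2011).

\end{thebibliography}

\end{document}
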